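\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\cW{{\mathcal W}}
\def\cU{{\mathcal U}}
\def\cS{{\mathcal S}}
\def\cB{{\mathcal B}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}
\def\hPhi{\widehat\Phi}

\begin{document}

\title{Cluster algebras from quivers with real weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

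\begin{abstract}
We construct quantum cluster algebras from quivers with real weights, determine when the Laurent phenomenon holds, and classify the algebras of finite type. Besides the Dynkin types, the list contains $H_3$, $H_4$, $I_2(5)$, $I_2(8)$ and $I_2(12)$, each at an isolated value of the Planck constant. For general exchange relations with exponential asymptotics, we show that a finite Coxeter diagram carries a commutative cluster structure if and only if it is crystallographic, and a quantum one if and only if its labels belong to $\{3,4,5,6,8,10,12\}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Cluster algebras of finite type were classified by Fomin and Zelevinsky~\cite{FZ2}: they correspond to crystallographic root systems. Much of their combinatorics survives without the crystallographic condition. Generalized associahedra exist for all finite Coxeter groups~\cite{FR}, and quivers with real weights can be mutated by the usual rule. Their finite mutation classes were found by Felikson and Tumarkin~\cite{FT}, and their exchange graphs, categorifications and $g$-vector fans were studied in~\cite{FL,DT,FTY,AC,AY}.

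In these works the cluster variables of a real quiver appear only through piecewise linear data, or as variables of an integer quiver of larger rank. Putting real exponents into the exchange relation destroys both periodicity and the Laurent phenomenon already in rank $2$, see Lampe~\cite{L} and~\cite[Problem~6.4]{A}. Lampe asked what a cluster algebra should be in this setting, and whether some form of the Laurent phenomenon holds. The question was raised again in~\cite[Section~1.5]{AC}.

In this paper we show that such algebras exist, but only as quantum objects. We use the exchange relation in the logarithmic form
\begin{equation}
\label{exch}
x_k+x_k'=\sum_i[-b_{ik}]_+x_i+f_k(y_k),\qquad y_k=\sum_i b_{ik}x_i,
\end{equation}
which makes sense for real $b_{ik}$. Here $f_k$ is a smoothing of the function $[z]_+=\max(z,0)$, and replacing $f_k(z)$ with $[z]_+$ gives the {\em tropicalization} of a cluster variable. In a quantum seed the $x_i$ are self-adjoint operators with $[y_k,x_i]=\delta_{ki}/2\pi i$. Precise definitions are given in Section~\ref{sec seeds}.

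The standard choice of $f_k$, used for integer matrices by Chekhov and Fock~\cite{CF} and by Fock and Goncharov~\cite{FG}, is the logarithmic derivative of Faddeev's quantum dilogarithm $\Phi_{\beta_k}$. We call a seed with these functions a {\em Faddeev seed}. The Planck constants $\beta_k^2>0$ are always assumed irrational, and $\beta_k$, $\beta_k^{-1}$ define the same function. Put $\Lambda_k=\N\beta_k+\N\beta_k^{-1}$, where $\N=\Z_{\ge0}$. We call an arrow of weight $w$ between $j$ and $k$ {\em admissible} if
$$w\Lambda_j\subset\Lambda_k\quad\text{and}\quad w\Lambda_k\subset\Lambda_j.$$
The {\em Laurent property} says that for every cluster variable $x$ at a vertex $k$, both operators $\exp(2\pi\beta_k^{\pm1}x)$ are finite sums of exponentials of linear forms in every cluster.

\begin{thmIntro}
\label{thmA}
A Faddeev seed has the Laurent property if and only if all arrows of all quivers in its mutation class are admissible. In this case
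\begin{itemize}
\item[-] the operators $\exp(2\pi\beta_k^{\pm1}x)$ preserve a common dense subspace, and the algebra they generate embeds into the quantum torus of every seed;
\item[-] two cluster variables coincide if and only if their tropicalizations coincide.
\end{itemize}
\end{thmIntro}

A seed with principal coefficients is {\em of finite type} if its mutations produce finitely many seeds. A {\em finite Coxeter quiver} is an orientation of the diagram of an irreducible finite Coxeter group, where an edge labeled $m$ has weight $2\cos\frac\pi m$. We write $\varphi=\frac{1+\sqrt5}2$.

\begin{thmIntro}
\label{thmB}
A Faddeev seed with a connected quiver is of finite type if and only if the quiver, with the parameters $\beta_i$ taken up to inversion, is mutation-equivalent to one listed in Table~\ref{tab}. All these seeds have the Laurent property, and their exchange graphs are those of the corresponding generalized associahedra.
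\end{thmIntro}

\begin{table}[ht]
\caption{Faddeev seeds of finite type}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Coxeter quiver & parameters & variables & clusters\\
\hline
$A_n,B_n,D_n,E_{6,7,8},F_4,G_2$ & $\beta_i=c|\alpha_i|$ ($\alpha_i$ simple roots) & \multicolumn{2}{c|}{as in~\cite{FZ2}}\\
\hline
$I_2(5)$ & $\beta_1^2=\beta_2^2=\varphi$ & 7 & 7\\
$I_2(8)$ & $\beta_1^2=1+\sqrt2$, \ $\beta_2^2=\sqrt2$ & 10 & 10\\
$I_2(12)$ & $\beta_1^2=1+\sqrt3$, \ $\beta_2^2=\frac{1+\sqrt3}2$ & 14 & 14\\
$H_3$ & all $\beta_i^2=\varphi$ & 18 & 32\\
$H_4$ & all $\beta_i^2=\varphi$ & 64 & 280\\
\hline
\end{tabular}
\end{table}

Thus the Dynkin types come in one-parameter families, while the other five types are rigid and have no classical limit. One may ask whether different functions $f_k$ would give commutative versions, or would cover the remaining finite classes of~\cite{FT}. To answer this, we allow any {\em exchange functions}, i.e.\ continuous functions with $f(z)-f(-z)=z$ and a non-zero expansion in exponentials at $-\infty$. Call a seed {\em synchronous} if every periodicity of its tropicalization is also a periodicity of its clusters, as in the usual theory.

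\begin{thmIntro}
\label{thmC}
Let $Q$ be a connected quiver with real weights.
\begin{itemize}
\item[(1)] $Q$ is the quiver of a synchronous quantum seed of finite type, for some exchange functions, if and only if it is mutation-equivalent to a finite Coxeter quiver which is either crystallographic or of type
$$H_3,\quad H_4,\quad I_2(5),\quad I_2(8),\quad I_2(10),\quad I_2(12).$$
\item[(2)] $Q$ is the quiver of a synchronous commutative seed of finite type, for some exchange functions, if and only if it is mutation-equivalent to a crystallographic finite Coxeter quiver.
\end{itemize}
\end{thmIntro}

The construction combines two known ideas. The first is Faddeev's modular double~\cite{F}: an operator $x$ has two natural exponentials $\exp(2\pi\beta^{\pm1}x)$. For integer matrices and generic $\beta$ these generate two separate quantum cluster algebras~\cite{BZ,FG}. The second is the unfolding of $H_3$ and $H_4$ to $D_6$ and $E_8$, due to Lusztig~\cite{Lu} and adapted to mutations by Duffield and Tumarkin~\cite{DT}. At $\beta^2=\varphi$ the two halves of the modular double interact according to this unfolding. The two variables over one vertex are then powers of a single operator, so the rank does not double. For integer matrices, the periodicities and the resulting dilogarithm identities are known from~\cite{FG,KN,K}.

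Section~\ref{sec seeds} contains the definitions and an asymptotic lemma which turns operator identities into formal ones. Theorem~\ref{thmA} is proved in Section~\ref{sec laurent}. In Section~\ref{sec rank2} we study periodicity in rank $2$, and in Section~\ref{sec finite} we deduce Theorem~\ref{thmB}. Section~\ref{sec general} is devoted to Theorem~\ref{thmC}.

\section{Seeds and mutations}
\label{sec seeds}

In this section we define seeds with real weights. The formulas for mutations are those of~\cite{FG,KN}, where integrality is not yet needed.

\begin{notation}
\begin{itemize}
\item[]
\item A {\em Weyl system} is a real symplectic space $(V,\omega)$ with an irreducible strongly continuous representation of the Weyl relations in a Hilbert space $\cH$. We identify $v\in V$ with the self-adjoint generator, so that $[v,v']=\omega(v,v')/2\pi i$, and put $\e(v)=\exp(2\pi v)$.
\item The {\em quantum torus} $A(V)$ is the algebra with basis $\e(v)$, $v\in V$, and product $\e(v)\e(v')=e^{-\pi i\omega(v,v')}\e(v+v')$. For an {\em exponential polynomial} $g(z)=\sum c_\lambda e^{2\pi\lambda z}$ (a finite sum with real {\em exponents} $\lambda$) one has
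\begin{equation}
\label{shift}
\e(v)g(y)=g(y+i\omega(y,v))\,\e(v).
\end{equation}
\item For $p\in V^*$, the completion $\widehat A_p$ consists of the formal sums $\sum c_v\e(v)$ having, for every $a$, finitely many terms with $p(v)>-a$.
\item We fix a Schr\"odinger model $\cH=L^2(\R^d)$ and denote by $\cW$ the span of the functions $\exp(-\pi|z|^2+l(z))$ with $l$ complex linear. This dense subspace is invariant under all $\e(v)$ and $e^{iv}$. Hence it is a core for every $\e(v)$, and $A(V)$ acts on it faithfully.
\end{itemize}
\end{notation}

\begin{definition}
An {\em exchange function} is a continuous function $f\colon\R\to\R$ with $f(z)-f(-z)=z$ which has an asymptotic expansion
$$f(z)\sim\sum_{\lambda\in S}a_\lambda e^{2\pi\lambda z},\qquad z\to-\infty.$$
Here all $a_\lambda\ne0$, and $S$ is a non-empty set of positive numbers, finitely many below each bound. We denote by $\Lambda$ the additive monoid generated by $S$, and put
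$$\Phi(z)=\exp\Big(2\pi i\int_{-\infty}^zf(t)\,dt\Big).$$
Then $|\Phi|=1$ and $\Phi(z)\Phi(-z)=\Phi(0)^2e^{\pi iz^2}$. The asymptotic series of $\Phi$ at $-\infty$ is denoted by $\hPhi(z)=\sum_{\lambda\in\Lambda}c_\lambda e^{2\pi\lambda z}$. Its constant term is $1$, and its exponents also generate $\Lambda$. For $s\in\R$ we define the formal series
$$R_s(z)=\hPhi(z)/\hPhi(z+is).$$
\end{definition}

\begin{definition}
A {\em quantum seed} $\Sigma$ consists of a real $\tilde n\times n$ matrix $(b_{ij})$ with skew-symmetric upper $n\times n$ part, exchange functions $f_1,\dots,f_n$, and a basis $x_1,\dots,x_{\tilde n}$ (the {\em cluster}) of a Weyl system $V$ such that
$$\omega(y_k,x_i)=\delta_{ki},\qquad\text{where }y_k=\textstyle\sum_ib_{ik}x_i.$$
In particular, $\omega(y_k,y_j)=b_{kj}$. The {\em quiver} of $\Sigma$ has vertices $1,\dots,n$ and weights $|b_{ij}|$. The seed has {\em principal coefficients} if $\tilde n=2n$ and the lower block is the identity matrix. Such a seed exists for every quiver: for $i,j\le n$ take $\omega(x_i,x_j)=0$, $\omega(x_{n+i},x_j)=\delta_{ij}$ and $\omega(x_{n+i},x_{n+j})=b_{ji}$.
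\end{definition}

The {\em mutation} $\Sigma'=\mu_k(\Sigma)$, $k\le n$, changes the matrix by the usual rule and keeps the exchange functions. To define the new cluster, choose $\eps=\pm1$. Let $V'$ have a basis $x_i'$, and define $T_\eps\colon V'\to V$ by
$$T_\eps x_k'=-x_k+\sum_i[-\eps b_{ik}]_+x_i,\qquad T_\eps x_i'=x_i\quad(i\ne k).$$
A direct computation gives
\begin{equation}
\label{Ty}
T_\eps y_k'=-y_k,\qquad T_\eps y_j'=y_j+[\eps b_{kj}]_+y_k\quad(j\ne k).
\end{equation}
We let $v\in V'$ act in $\cH$ as
$$\Phi_k(\eps y_k)^{-\eps}\,(T_\eps v)\,\Phi_k(\eps y_k)^{\eps}.$$
By the relation between $\Phi(z)$ and $\Phi(-z)$, this does not depend on $\eps$. Thus $\Sigma'$ is a seed and $\mu_k$ is an involution. The choice $\eps=1$ gives the precise meaning of~\eqref{exch}.

In a {\em commutative seed} the $x_i$ are coordinates on $\R^{\tilde n}$, and~\eqref{exch} is understood literally. For $f_k(z)=\frac1{2\pi\beta_k}\log(1+e^{2\pi\beta_kz})$ it is the usual exchange relation for the variables $e^{2\pi\beta_ix_i}$ and the matrix $(b_{ik}\beta_k/\beta_i)$.

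\subsection{Tropicalization}
Fix a quantum seed and a sequence of $N$ mutations. Tropical cluster variables are the piecewise linear functions on $V^*$ obtained from the $x_i$ by using~\eqref{exch} with $[z]_+$ in place of $f_k(z)$. Call $p\in V^*$ {\em generic} if at every step the tropical value of $y_k$ at $p$ is non-zero. Given such $p$, choose $\eps$ at each step so that the value of $\eps y_k$ is negative. Composing the mutations, we write every variable of the last cluster as
\begin{equation}
\label{K}
x=K\xi K^{-1},\qquad K=\Phi_{k_1}(\gamma_1)^{-\eps_1}\cdots\Phi_{k_N}(\gamma_N)^{-\eps_N}.
\end{equation}
Here $\gamma_s\in V$, $p(\gamma_s)<0$, and $\xi\in V$ is the linear function which coincides near $p$ with the tropicalization of $x$. Replacing each $\Phi$ with $\hPhi$ we get an element $\widehat K\in\widehat A_p$.

\begin{lemma}
\label{asympt}
\begin{itemize}
\item[(1)] If $x\in V$, then $x=\xi$. If the whole last cluster lies in $V$, then $K=1$ and $\widehat K=1$.
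\item[(2)] If $\e(\lambda x)$ is defined on $\cW$ and coincides there with $P\in A(V)$, then $P=\widehat K\e(\lambda\xi)\widehat K^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_t$ be the Weyl operator with $D_tvD_t^{-1}=v+tp(v)$, and put $K_t=D_tKD_t^{-1}$. For every $a>0$,
$$\Big|\Phi(z)-\sum_{\lambda<a}c_\lambda e^{2\pi\lambda z}\Big|\le C_ae^{2\pi az}\qquad\text{for all }z\in\R,$$
and similarly for $\Phi^{-1}$. Apply the factors of $K_t$ to $h\in\cW$ one by one. The main terms stay in $\cW$, and the norms of the remainders are preserved by the later factors. So we get an asymptotic expansion in norm
\begin{equation}
\label{Kt}
K_th\sim\sum_ae^{-2\pi at}\widehat K_ah,\qquad t\to+\infty,
\end{equation}
where $\widehat K_a$ collects the terms with $p(v)=-a$. In particular, $K_t\to1$ strongly.

If $x\in V$, then $K_te^{is\xi}K_t^{-1}$ is a scalar multiple of $e^{isx}$ for all real $s,t$. Letting $t\to\infty$ we get $\xi=x$. If this holds for the whole cluster, then $K$ commutes with $V$, so it is a scalar. Then $K=K_t\to1$, and $\widehat K=1$ by~\eqref{Kt}.

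In (2), the operator $P$ is symmetric on $\cW$, and $\langle Ph,Kh'\rangle=\langle h,K\e(\lambda\xi)h'\rangle$ for $h,h'\in\cW$. Replace $h,h'$ with $D_t^{-1}h,D_t^{-1}h'$ and compare the expansions. This gives $P\widehat K=\widehat K\e(\lambda\xi)$.
\end{proof}

\subsection{Faddeev's function}
For $\beta>0$ put
$$\Phi_\beta(z)=\exp\int_{\R+i0}\frac{e^{-2izt}}{4\sinh(\beta t)\sinh(t/\beta)}\,\frac{dt}t,\qquad f_\beta=\frac1{2\pi i}(\log\Phi_\beta)'.$$
We use the following standard facts, see~\cite[Appendix]{FKV}. The function $\Phi_\beta$ is meromorphic, with poles at $i\big(\frac{\beta+\beta^{-1}}2+\N\beta+\N\beta^{-1}\big)$ and zeros at the opposite points. It has modulus $1$ on $\R$, tends to $1$ as $\operatorname{Re}z\to-\infty$ uniformly in horizontal strips, and satisfies $\Phi_\beta(z)\Phi_\beta(-z)=\Phi_\beta(0)^2e^{\pi iz^2}$ and
\begin{equation}
\label{diff}
\Phi_\beta(z-i\lambda/2)=(1+e^{2\pi\lambda z})\,\Phi_\beta(z+i\lambda/2),\qquad\lambda=\beta^{\pm1}.
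\end{equation}
For $\beta^2\notin\Q$, moving the contour upwards gives
$$\log\hPhi_\beta(z)=\sum_{\lambda=\beta^{\pm1}}\ \sum_{l\ge1}\frac{i(-1)^{l+1}e^{2\pi l\lambda z}}{2l\sin(\pi l\lambda^2)}.$$
So $f_\beta$ is an exchange function with $\Lambda=\N\beta+\N\beta^{-1}$, and $\hPhi_\beta$ also satisfies~\eqref{diff}. Put $L=\Z\beta\oplus\Z\beta^{-1}$.

\begin{lemma}
\label{finite R}
For Faddeev's function, the series $R_s$ is finite if and only if $s\in\Lambda$.
\end{lemma}

\begin{proof}
For $s\in\Lambda$ use~\eqref{diff}. Conversely, $R_s=g(X)\tilde g(\tilde X)$, where $g,\tilde g$ are power series with constant term $1$ in the independent variables $X=e^{2\pi\beta z}$ and $\tilde X=e^{2\pi z/\beta}$. If $R_s$ is finite, then $g$ and $\tilde g$ are polynomials, say of degrees $l$ and $\tilde l$. With $q=e^{\pi i\beta^2}$, equation~\eqref{diff} gives
$$(1+e^{2\pi i\beta s}X)\,g(X/q)=(1+X)\,g(qX).$$
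The leading coefficients show that $s\in l\beta+\Z\beta^{-1}$. Similarly $s\in\Z\beta+\tilde l\beta^{-1}$, so $s=l\beta+\tilde l\beta^{-1}$.
\end{proof}

\section{Laurent phenomenon}
\label{sec laurent}

In this section all seeds are Faddeev seeds. We first prove the Laurent phenomenon in quantum tori, following the strategy of upper bounds~\cite{BFZ,BZ}. We then transfer it to operators, using a version of the Schwartz space of~\cite{FG}.

\begin{definition}
A seed has the {\em Laurent property} if the following holds for any two seeds $\Sigma,\Sigma'$ obtained from it by mutations. For all $k\le n$ and $\lambda=\beta_k^{\pm1}$, the operator $\e(\lambda x_k')$ is defined on the space $\cW$ of $\Sigma$ and coincides there with an element of $A(V)$.
\end{definition}

In Sections~\ref{sec tori} and~\ref{sec op} we fix a seed $\Sigma$ and a vertex $j$ such that all arrows incident to $j$ are admissible. We write
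$$\Sigma'=\mu_j(\Sigma),\qquad y=y_j,\qquad \xi=T_+x_j',\qquad \Phi=\Phi_j,\qquad \beta=\beta_j,$$
and assume $\beta<1$. Notice that $\omega(y,\xi)=-1$.

\subsection{Quantum tori}
\label{sec tori}
Let $M=\{v\in V\mid\omega(y_k,v)\in L_k\text{ for all }k\le n\}$, and let $A(M)\subset A(V)$ be the span of $\e(v)$, $v\in M$. Call $P\in A(M)$ {\em $k$-regular} if the series $\hPhi_k(y_k)P\hPhi_k(y_k)^{-1}$ is finite. The $k$-regular elements form an algebra. Denote by $\cU$ the intersection of these algebras over all $k\le n$. By~\eqref{shift} and Lemma~\ref{finite R}, a monomial $\e(v)$, $v\in M$, is $k$-regular when $\omega(y_k,v)\in\Lambda_k$. In particular, $\e(\beta_k^{\pm1}x_k)\in\cU$.

By admissibility and~\eqref{Ty}, we have $L_jy\subset M$ and $T_\eps M'=M$. Let $v\in M$ and $s=\omega(y,v)$. Then $R_s$ is a ratio of exponential polynomials, and
$$\hPhi(y)\e(v)\hPhi(y)^{-1}=R_s(y)\e(v),\qquad \hPhi(-y)^{-1}\e(v)\hPhi(-y)=R_s(y)\e(v-sy),$$
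where $R_s$ is expanded at $-\infty$ and at $+\infty$ respectively. Also $T_-T_+^{-1}v=v-sy$. Therefore, for a $j$-regular $P$ the series
$$\mu(P)=T_\eps^{-1}\big(\hPhi(\eps y)^\eps P\,\hPhi(\eps y)^{-\eps}\big)$$
lies in $A(M')$ and does not depend on $\eps$. It is $j$-regular in $\Sigma'$, and the reverse mutation takes it back to $P$.

\begin{prop}
\label{upper}
The map $\mu$ is an isomorphism $\cU\to\cU'$.
\end{prop}

\begin{proof}
By symmetry it suffices to show that $\mu(P)$ is $k$-regular for $P\in\cU$ and $k\ne j$. Choose $\eps$ with $\eps b_{kj}\ge0$. Then $T_\eps y_k'=y_k$, so we need $\hPhi(\eps y)^\eps P\hPhi(\eps y)^{-\eps}$ to be $k$-regular in $\Sigma$.

The terms of $\hPhi(\eps y)^{\pm1}$ are multiples of $\e(\lambda\eps y)$, $\lambda\in\Lambda_j$. They are $k$-regular, since $\omega(y_k,\lambda\eps y)=\lambda|b_{kj}|\in\Lambda_k$. Grade $A(V)$ by a functional $p$ with $p(y_k)=0$ and $p(\eps y)<0$. Conjugation by $\hPhi_k(y_k)$ preserves this grading, so the homogeneous components of $P$ are $k$-regular. Each homogeneous component of $\hPhi(\eps y)^\eps P\hPhi(\eps y)^{-\eps}$ is thus a finite sum of products of $k$-regular elements. Only finitely many components are non-zero, since $P$ is $j$-regular.
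\end{proof}

For $\lambda=\beta^{\pm1}$, equation~\eqref{diff} gives the binomial exchange relation
\begin{equation}
\label{binom}
X_\lambda:=\mu^{-1}(\e(\lambda x_j'))=\frac{\Phi(y-i\lambda)}{\Phi(y)}\,\e(\lambda\xi)=\e(\lambda\xi)+\e(\lambda\xi+\lambda y)\ \in\ \cU.
\end{equation}
Let $M_+$ be the set of $v\in M$ with $\omega(y,v)=0$ and $\omega(y_k,v)\in\Lambda_k$ for all $k$.

\begin{lemma}
\label{generate}
For every $P\in\cU$ there is $v_0\in M_+$ such that $\e(v_0)P$ lies in the algebra generated by $\e(\beta^{\pm1}x_j)$, $X_{\beta^{\pm1}}$ and $\e(v)$, $v\in M_+$.
\end{lemma}

\begin{proof}
Let $s=a\beta+a'\beta^{-1}\in L_j$. Define $Z_s$ as the product of two factors. The first is $\e(\beta x_j)^a$ if $a\ge0$ and $X_\beta^{-a}$ otherwise, and the second is defined in the same way by $a'$ and $\beta^{-1}$. Then $Z_s=D_s(y)\e(v_s)$ with $v_s\in M$ and $\omega(y,v_s)=s$. Here $D_s$ is a product of $[-a]_+$ factors of the form $1+ce^{2\pi\beta z}$ and $[-a']_+$ factors of the form $1+ce^{2\pi z/\beta}$. These are irreducible in the Laurent polynomial ring $\C[L_j]$. By~\eqref{diff}, the reduced denominator of $R_s$ has the same number of irreducible factors. It divides $D_s$ because $Z_s$ is $j$-regular, so it equals $D_s$.

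Split $P$ into summands $g(y)\e(v)$, $g\in\C[L_j]$, according to the cosets of $L_jy$ in $M$. Each summand is $j$-regular, so $D_s$ divides $g$ for $s=\omega(y,v)$. Hence the summand is a linear combination of elements $\e(v')Z_s$ with $v'\in M$ and $\omega(y,v')=0$. It remains to choose $v_0\in M_+$ so that all $v_0+v'$ lie in $M_+$.
\end{proof}

\subsection{Operators}
\label{sec op}

\begin{lemma}
\label{core}
For $\lambda=\beta^{\pm1}$, the self-adjoint operator $\e(\lambda x_j')$ extends $X_\lambda|_\cW$. For $\lambda=\beta$ it is the closure of $X_\lambda|_\cW$.
\end{lemma}

\begin{proof}
We have $\e(\lambda x_j')=\Phi(y)^{-1}\e(\lambda\xi)\Phi(y)$. Write $\cH=L^2(\R,\cH_0)$ so that $y$ is the multiplication by $z$ and $\e(\lambda\xi)h(z)=h(z-i\lambda)$. By the Paley--Wiener theorem, the domain of $\e(\lambda\xi)$ is the Hardy space of the strip $-\lambda<\operatorname{Im}z<0$. If $h\in\cW$, then $e^{az}h(z)$ lies in this space for all real $a$. On the closed strip, $\Phi$ is holomorphic and grows at most exponentially. So $\Phi h$ lies in the Hardy space, and the first claim follows from~\eqref{binom}.

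For the second claim we show that the closure of $\Phi(y)\cW$ in the graph norm of $\e(\beta\xi)$ contains the core $\cW$. Since $\beta<\frac12(\beta+\beta^{-1})$, the function $\Phi$ has no zeros in a strip $-\beta-\kappa\le\operatorname{Im}z\le\kappa$ with $\kappa>0$. For $a>0$, the function $F(z)=e^{-az^2}/\Phi(z)$ is holomorphic and rapidly decreasing there. Hence
$$F(z)=\int G(s)e^{isz}ds,\qquad\int|G(s)|(1+e^{\beta s})\,ds<\infty.$$
For $h\in\cW$, the vectors $e^{isy}\Phi(y)h$ lie in $\Phi(y)\cW$ and have graph norm $O(1+e^{\beta s})$. So the closure contains $F(y)\Phi(y)h=e^{-ay^2}h$. Letting $a\to0$, we see that it contains $h$.
\end{proof}

The algebra $A(V)$ acts on the algebraic antidual $\cW^*\supset\cH$ of $\cW$, by transposition of the symmetric operators $\e(v)$. As $\cW$ is a core, a vector $\psi\in\cH$ satisfies $\e(v)\psi\in\cH$ exactly when it lies in the domain of the self-adjoint operator $\e(v)$, and then the two meanings of $\e(v)\psi$ agree. Put
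$$\cS=\{\psi\in\cH\mid P\psi\in\cH\text{ for all }P\in\cU\}.$$
This is a $\cU$-module containing $\cW$.

\begin{prop}
\label{schwartz}
We have $\cS=\cS'$, and $P\psi=\mu(P)\psi$ for all $P\in\cU$, $\psi\in\cS$.
\end{prop}

\begin{proof}
Let $\cB$ be the set of $P\in\cU$ such that $P\psi=\mu(P)\psi$ in $(\cW')^*$ for all $\psi\in\cS$. It is a subalgebra, since $\cS$ is a $\cU$-module. It contains $\e(v)$ for $v\in M_+$, since such $v$ is the same operator in both seeds. It contains $\e(\beta^{\pm1}x_j)$ by the first claim of Lemma~\ref{core} applied to $\Sigma'$.

Let $\psi\in\cS$. By the second claim of Lemma~\ref{core}, $\psi$ lies in the domain of $\e(\beta x_j')$, and $\e(\beta x_j')\psi=X_\beta\psi\in\cS$. Thus $X_\beta\in\cB$. Iterating, we see that $\psi$ lies in the domains of all powers of $\e(\beta x_j')$, and hence in the domain of $\e(\beta^{-1}x_j')$. The first claim of Lemma~\ref{core} now gives $X_{\beta^{-1}}\in\cB$.

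For any $P\in\cU$, Lemma~\ref{generate} provides a monomial $Z\in\cB$ with $ZP\in\cB$. Then
$$\mu(Z)\mu(P)\psi=ZP\psi=\mu(Z)(P\psi).$$
The monomial $\mu(Z)$ is invertible on $(\cW')^*$, so $P\in\cB$. Therefore $\cS\subset\cS'$, and the opposite inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that all arrows are admissible. By Propositions~\ref{upper} and~\ref{schwartz}, the space $\cS$ and the algebra $\cU$ acting on it are the same for all seeds. The algebra contains all $\e(\beta_k^{\pm1}x_k')$, and the space contains $\cW$ for every seed. This proves the Laurent property and the first additional claim.

To compare two cluster variables we may take a seed containing one of them, say $x_i$, as the initial seed, since tropical mutations are invertible. Let $x$ be the other variable, located at a vertex $k$. If $x=x_i$, then the tropicalizations agree by Lemma~\ref{asympt}(1). Conversely, suppose that they agree, and let $P\in\cU$ represent $\e(\beta_kx)$. By Lemma~\ref{asympt}(2), for every generic $p$ the unique $p$-maximal term of $P$ is $\e(\beta_kx_i)$. As $P$ is a finite sum, $P=\e(\beta_kx_i)$. Since $\cW$ is a core for this operator, $x=x_i$.

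Finally, assume the Laurent property, and let $j,k$ be joined by an arrow of weight $w$ in some seed. Mutate at $k$ and then at $j$, and apply Lemma~\ref{asympt}(2) to the last new variable with $\lambda=\beta_j^{\pm1}$. Conjugation by the second factor of $\widehat K$ produces a binomial as in~\eqref{binom}. The coefficients of $x_k'$ in its two exponents are $0$ and $\lambda w$. Conjugation by the first factor fixes one of the terms and multiplies the other by $R_{\lambda w}(y_k-i\lambda w)$ or $R_{\lambda w}(-y_k)$, where $R$ refers to $\Phi_k$. The result is finite, so $\lambda w\in\Lambda_k$ by Lemma~\ref{finite R}.
\end{proof}

\section{Periodicity in rank $2$}
\label{sec rank2}

In this section we find the restrictions which periodicity imposes on a single arrow. The exchange functions are arbitrary until Proposition~\ref{necessary}.

Let $b_{12}=w>0$, and mutate alternately at $1$ and $2$. Put $u_0=y_2$, and let $u_s$ be minus the $y$-variable which is mutated at step $s$. Then $\omega(u_0,u_1)=w$ and
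\begin{equation}
\label{rec}
u_{s-1}+u_{s+1}=wf_s(u_s),
\end{equation}
where the index of $f$ is taken modulo $2$. In the quantum case this means that $u_{s+1}=-\Phi_s(u_s)u_{s-1}\Phi_s(u_s)^{-1}$. The tropical version is
\begin{equation}
\label{trec}
U_{s-1}+U_{s+1}=w[U_s]_+.
\end{equation}

\begin{remark}
\label{reduce}
By the Stone--von Neumann theorem, identities between the $u_s$ may be checked in the seed with $\tilde n=n=2$, where $u_0=wx_1$ and $u_1=wx_2$. If $(u_N,u_{N+1})=(u_0,u_1)$, then~\eqref{trec} has period $N$. This follows from Lemma~\ref{asympt}(1) in the quantum case, and from the boundedness of $f(z)-[z]_+$ in the commutative one.

In an arbitrary seed, the pairs $(-b_{i2},b_{i1})$, $i>2$, evolve by~\eqref{trec}. Also, $x_1,x_2$ are determined by $y_1,y_2$, the matrix and the other $x_i$. So $N$ steps restore the cluster and the first two columns of the matrix (with $1,2$ swapped for odd $N$) if and only if $(u_N,u_{N+1})=(u_0,u_1)$. The same holds for tropical clusters.
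\end{remark}

Put $\delta=u_1$ and $\eta=-u_0$, so that $\omega(\delta,\eta)=w$. Define $p_0$ by $p_0(\delta)=0$, $p_0(\eta)=-1$. For generic $p$, let $\ell_s$ be the linear form which agrees with $U_s$ near $p$. Then $\ell_{s+1}$ and the $s$-th factor $F_s$ of~\eqref{K} are given by
$$
\begin{array}{lll}
\ell_{s+1}=-\ell_{s-1},& F_s=\Phi_s(\ell_s)&\text{if }p(\ell_s)<0,\\
\ell_{s+1}=-\ell_{s-1}+w\ell_s,\quad& F_s=\Phi_s(-\ell_s)^{-1}\quad&\text{if }p(\ell_s)>0.
\end{array}
$$
For $p$ near $p_0$ we obtain
\begin{equation}
\label{triple}
F_1F_2F_3=\begin{cases}
\Phi_1(\delta)\Phi_2(\eta)\Phi_1(\delta)^{-1}&\text{if }p(\delta)<0,\\
\Phi_1(-\delta)^{-1}\Phi_2(\eta+w\delta)\Phi_1(-\delta)&\text{if }p(\delta)>0.
\end{cases}
\end{equation}
The following lemma is close to computations in~\cite{FL,MO}.

\begin{lemma}
\label{trop}
If~\eqref{trec} is periodic, then $w=2\cos\theta$ with $\theta\in\pi\Q$. Moreover, it has a period $r$ such that, for $p$ near $p_0$, the forms $\ell_4,\dots,\ell_r$ do not depend on $p$ and do not vanish at $p_0$. For $w=2\cos\frac\pi m$, $m\ge3$, the recurrence is periodic with minimal period $m+2$.
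\end{lemma}

\begin{proof}
Define $\rho_{-1}=\eta$, $\rho_0=-\delta$ and $\rho_{j+1}=w\rho_j-\rho_{j-1}$. For either sign of $p(\delta)$ we have $(\ell_3,\ell_4)=(\rho_0,\rho_1)$, and $p_0(\rho_1)=1$. Suppose that $(\ell_{s-1},\ell_s)=\sigma(\rho_{j-1},\rho_j)$ with $\sigma=\pm1$ and $p_0(\ell_s)>0$. Then $\ell_{s+1}=\sigma\rho_{j+1}$. If this is positive at $p_0$, we are in the same situation with $j+1$ in place of $j$. If it is negative, we get there two steps later, since $(\ell_{s+2},\ell_{s+3})=-\sigma(\rho_j,\rho_{j+1})$.

By periodicity the value $0$ occurs again, so there is a minimal $m>0$ with $p_0(\rho_m)=0$. This is impossible for $w\ge2$. So $w=2\cos\theta$ and $p_0(\rho_j)=\sin j\theta/\sin\theta$. Hence $\theta\in\pi\Q$ and $\rho_{j+m}=\pm\rho_j$. At the corresponding step $r$ we get $(\ell_r,\ell_{r+1})=\pm(\eta,-\delta)$ with $p_0(\ell_r)>0$, that is, $(\ell_r,\ell_{r+1})=(\ell_0,\ell_1)$. The $r$-th iterate of~\eqref{trec} is thus a homogeneous homeomorphism of the plane which has finite order and fixes an open cone pointwise. So it is the identity.

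Now let $\theta=\pi/m$. A generic orbit cannot stay positive, so it contains two consecutive negative values. Shifting the index, assume $p(\delta),p(\eta)<0$. Then $\rho_0,\dots,\rho_{m-1}$ are positive at $p$. They are the forms $\ell_3,\dots,\ell_{m+2}$, and the pair $(\ell_0,\ell_1)$ first returns after $m+2$ steps.
\end{proof}

Define the {\em degree} of $\e(v)$ as $-p_0(v)$. The series $\widehat F_4,\dots,\widehat F_r$ have finitely many terms in each degree. On the other hand, for $\{a,b\}=\{1,2\}$ we have
\begin{equation}
\label{Tab}
\Theta_{ab}:=\hPhi_a(\delta)\hPhi_b(\eta)\hPhi_a(\delta)^{-1}=\sum_{\lambda\in\Lambda_b}c_{b,\lambda}\,R_{a,w\lambda}(\delta)\,\e(\lambda\eta),
\end{equation}
where $c_{b,\lambda}$ and $R_{a,s}$ refer to $\hPhi_b$ and $\hPhi_a$. All these series have degree zero component $1$.

\begin{prop}
\label{necessary}
If the quantum recurrence~\eqref{rec} with Faddeev's functions is periodic, then the arrow is admissible and $w<2$.
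\end{prop}

\begin{proof}
By Lemma~\ref{trop}, $w<2$. Take a period divisible by $2r$, and take $p$ near $p_0$ with $p(\delta)<0$. By Lemma~\ref{asympt}(1), $\widehat K=1$. This is a product of series $\Theta_{ab}$ and of series which are finite in each degree. We claim that the $\Theta_{ab}$ occurring here are also finite in each degree. Otherwise let $d$ be the smallest degree where one of them is infinite. The degree $d$ component of $\widehat K$ is the sum of the degree $d$ components of these factors, plus a finite sum.

\medskip\noindent
{\bf Case 1: $r$ is even or $f_1=f_2$.} Then all these factors equal $\Theta_{12}$. So a positive multiple of its degree $d$ component is finite, a contradiction.

\medskip\noindent
{\bf Case 2: $r$ is odd and $f_1\ne f_2$.} Then both $\Theta_{12}$ and $\Theta_{21}$ occur, and both must be infinite in degree $d$. By symmetry assume $\beta_1<\beta_2<1$. Since $d\in\Lambda_2$, we have $d>\beta_1$. So $\Theta_{21}$ is finite in degree $\beta_1$, and $w\beta_1\in\Lambda_2$ by Lemma~\ref{finite R}. It follows that $\Theta_{21}$ is finite in all degrees below $\beta_1^{-1}$, and hence $d\ge\beta_1^{-1}>\beta_2^{-1}$. Then $\Theta_{12}$ is finite in degrees $\beta_2^{\pm1}$, so $w\Lambda_2\subset\Lambda_1$. But then $\Theta_{12}$ is finite in every degree, a contradiction.

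\medskip
Now~\eqref{Tab} and Lemma~\ref{finite R} give $w\Lambda_2\subset\Lambda_1$. Shifting the index $s$ by one gives $w\Lambda_1\subset\Lambda_2$.
\end{proof}

\begin{lemma}
\label{list}
Up to inverting the parameters and swapping the vertices, the admissible arrows of weight $w<2$ are the following: those with $w^2\in\{1,2,3\}$ and $\beta_2=w\beta_1$, and the arrows $I_2(5)$, $I_2(8)$, $I_2(12)$ of Table~\ref{tab}.
\end{lemma}

\begin{proof}
Take $\beta_1,\beta_2<1$. The product of $w\beta_1/\beta_2$ and $w\beta_2/\beta_1$ is $t=w^2<4$, so we may assume $w\beta_1<2\beta_2$. Then $w\beta_1\in\Lambda_2$ forces $w\beta_1=\beta_2^{\pm1}$. After inverting $\beta_2$ if needed, $\beta_2=w\beta_1$. Put $\nu=\beta_1^{-2}$. The remaining conditions $w\beta_2\in\Lambda_1$ and $w\beta_1^{-1}\in\Lambda_2$ read
$$t=a+c\nu,\qquad \nu=c'+a'\nu/t,\qquad a,a',c,c'\in\N.$$
If $c=0$, then $t\in\{1,2,3\}$, and both conditions hold for every $\nu$.

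If $c>0$, then $t$ is irrational. So $c'>0$, $t>\max(a,a')$, and eliminating $\nu$ gives
$$(t-a)(t-a')=cc't.$$
Irrationality of $t$ forces $a,a'\ge1$. The function $(t-a)(t-a')/t$ increases for $t>\max(a,a')$, so $(4-a)(4-a')>4cc'$. This leaves three possibilities:
\begin{itemize}
\item[-] $a=a'=1$, $cc'=1$, and $t=\varphi^2=4\cos^2\frac\pi5$;
\item[-] $\{a,a'\}=\{1,2\}$, $cc'=1$, and $t=2+\sqrt2=4\cos^2\frac\pi8$;
\item[-] $a=a'=1$, $cc'=2$, and $t=2+\sqrt3=4\cos^2\frac\pi{12}$.
\end{itemize}
Each of them solves the system, and $\beta_1^{-2}=(t-a)/c$, $\beta_2^2=t\beta_1^2$ are the values in the table.
\end{proof}

\section{Seeds of finite type}
\label{sec finite}

In this section we prove Theorem~\ref{thmB}. To pass from rank $2$ to higher rank we use the following result on mutations of quivers. Its ``if'' part is proved in~\cite{AC}, and the ``only if'' part is~\cite[Theorem~1]{AY}.

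\begin{theorem}[\cite{AC,AY}]
\label{coxeter}
Let $Q$ be a connected quiver with real weights. All weights in the mutation class of $Q$ have the form $2\cos\frac\pi m$ with integers $m\ge3$ if and only if $Q$ is mutation-equivalent to a finite Coxeter quiver.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that the seed is of finite type. Then~\eqref{rec} is periodic for every arrow in the mutation class. By Proposition~\ref{necessary}, every such arrow appears in Lemma~\ref{list}. By Theorem~\ref{coxeter}, the class contains a finite Coxeter quiver. Lemma~\ref{list} restricts its labels and determines its parameters, and this gives Table~\ref{tab}.

Conversely, take a quiver from one of these classes. We proceed in three steps.

\medskip\noindent
{\bf Step 1: admissibility.} In rank $2$ this is Lemma~\ref{list}. In the Dynkin types, the matrix $(b_{ij}\beta_j/\beta_i)$ is an integer matrix, and it stays so under mutations. This gives $b_{ij}\beta_j\in\Z\beta_i$ and $b_{ij}\beta_j^{-1}\in\Z\beta_i^{-1}$. In types $H_3$ and $H_4$ all weights lie in $\Z[\varphi]$, so by Theorem~\ref{coxeter} they equal $1$ or $\varphi$. For $\beta^2=\varphi$ we have
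$$\varphi\beta=\beta+\beta^{-1},\qquad\varphi\beta^{-1}=\beta.$$
So Theorem~\ref{thmA} applies in all cases, and it remains to study matrices and tropical clusters. In rank $2$ this is done by Remark~\ref{reduce} and Lemma~\ref{trop}.

\medskip\noindent
{\bf Step 2: finiteness.} In the Dynkin types, the rescaling $x_i\mapsto\beta_ix_i$ (with $\beta_{n+i}=\beta_i$) identifies our matrices and tropical clusters with those of an ordinary cluster algebra of finite type with principal coefficients. So all claims follow from~\cite{FZ2,FZ4}.

In types $H_3$ and $H_4$ we use the unfolding of~\cite{DT}. Define an integer matrix $\widehat B$, with two indices $(i,\pm1)$ for each $i$, by
$$b_{ij}\beta^\tau=\sum_{\sigma=\pm1}\hat b_{(i,\sigma),(j,\tau)}\,\beta^\sigma,\qquad\tau=\pm1.$$
Its $2\times2$ blocks are the matrices of multiplication by $b_{ij}$ on $L$. Suppose that the non-zero entries of each block have the sign of $b_{ij}$. Then the mutation rule shows that $\mu_k$ corresponds to the product of the commuting mutations at $(k,1)$ and $(k,-1)$. It also shows that the tropical exchange relations are preserved if the variable at $(i,\sigma)$ is set equal to $\beta^\sigma$ times the variable at $i$.

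The sign condition holds at every step. For $i\le n$ it is admissibility. The lower half of $\widehat B$ is initially the identity matrix, so its columns are $c$-vectors, and each has entries of one sign~\cite{GHKK}. By the displayed formula, this sign is the sign of the lower half of the $j$-th real column, for both values of $\tau$. This gives the condition for $i>n$.

The Coxeter quivers $H_3$ and $H_4$ unfold to $D_6$ and $E_8$. These have finitely many seeds~\cite{FZ2}. Hence we get finitely many matrices and tropical clusters, and so finitely many seeds by Theorem~\ref{thmA}.

\medskip\noindent
{\bf Step 3: exchange graphs of types $H_3$ and $H_4$.} A tropical variable determines its $g$-vector $g$, which is its gradient in $x_1,\dots,x_n$ on the region where all initial $y_j$ are negative. Conversely, the coordinates of $\beta g\in L^n$ form the $g$-vector of an unfolded variable, and this determines that variable~\cite{GHKK}. Thus cluster variables correspond bijectively to $g$-vectors, and the exchange graph is dual to the $g$-vector fan. This fan is the normal fan of the generalized associahedron~\cite{FTY}, whose numbers of facets and vertices can be found in~\cite{FR}.
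\end{proof}

\begin{remark}
By Lemma~\ref{asympt}(1), every cycle in these exchange graphs gives an identity $K=1$. For example, in type $I_2(5)$ we have $\Phi=\Phi_{\sqrt\varphi}$ and $[\delta,\eta]=\varphi/2\pi i$, and the identity reads
$$\Phi(\delta)\Phi(\eta)=\Phi(\eta)\,\Phi(\delta+\varphi\eta)\,\Phi(\varphi\delta+\varphi\eta)\,\Phi(\varphi\delta+\eta)\,\Phi(\delta).$$
\end{remark}

\section{Arbitrary exchange functions}
\label{sec general}

In this section we prove Theorem~\ref{thmC}.

\begin{definition}
A quantum or commutative seed is {\em synchronous} if any two sequences of mutations leading to the same tropical cluster, up to a renumbering, lead to the same cluster, up to the same renumbering.
\end{definition}

Take a synchronous seed of finite type, and an arrow of weight $w$ in its mutation class. By Remark~\ref{reduce} and Lemma~\ref{trop},
\begin{equation}
\label{sync}
w=2\cos\theta,\qquad\theta\in\pi\Q\cap(0,\pi/2),\qquad u_{s+r}=u_s\ \text{ for all }s.
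\end{equation}

\subsection{Restrictions on the weights}

\begin{prop}
\label{comm}
In the commutative case,~\eqref{sync} implies $\theta=\pi/m$ with $m\in\{3,4,6\}$.
\end{prop}

\begin{proof}
Fix $\delta\in\R$ and let $\eta\to-\infty$. Solve~\eqref{rec} backwards, from $(u_r,u_{r+1})=(-\eta,\delta)$ down to $u_3$. This uses the exchange functions at $u_r,\dots,u_4$, and the forms $\ell_r,\dots,\ell_4$ tend to $\pm\infty$ by Lemma~\ref{trop}. By descending induction, each $u_s-\ell_s$, $3\le s\le r$, has an asymptotic expansion in $e^{2\pi\lambda\eta}$, $\lambda>0$, whose coefficients are exponential polynomials in $\delta$. On the other hand,
$$u_3-\ell_3=wf_2(\eta+wf_1(\delta)).$$
Hence $G_\lambda(z)=\exp(2\pi w\lambda f_1(z))$ is an exponential polynomial for every $\lambda\in S_2$. Its exponents lie in $\Lambda_1$, the smallest is $0$, and the largest is $w\lambda$. In particular, $w\Lambda_2\subset\Lambda_1$.

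Since $G_\lambda$ is not a monomial, it has a complex zero. The meromorphic function $G_\lambda'/(\lambda G_\lambda)$ does not depend on $\lambda$. Taking its residue at this zero, we see that all $\lambda\in S_2$ are commensurable. By symmetry $w\Lambda_1\subset\Lambda_2$, so $w^2\Lambda_2\subset\Lambda_2$ and $w^2\in\Q$. As $w^2<4$ is an algebraic integer, $w^2\in\{1,2,3\}$.
\end{proof}

\begin{prop}
\label{quant}
In the quantum case,~\eqref{sync} implies $\theta=\pi/m$ with $m\in\{3,4,5,6,8,10,12\}$.
\end{prop}

\begin{proof}
{\bf Step 1: exponential polynomials.} Apply Lemma~\ref{asympt}(1) to one period, for $p$ on either side of $p_0$. Both formal series in~\eqref{triple} then equal $(\widehat F_4\cdots\widehat F_r)^{-1}$, which is finite in each degree. Let $\lambda>0$ be an exponent of $\hPhi_2$. By~\eqref{Tab}, $R_{1,w\lambda}$ is an exponential polynomial with constant term $1$ and exponents in $\Lambda_1$. By the second line of~\eqref{triple}, its largest exponent is $w\lambda$. So $w\Lambda_2\subset\Lambda_1$, and by symmetry $w\Lambda_1\subset\Lambda_2$. In particular, $\Lambda_1$ and $\Lambda_2$ span $\Q$-vector spaces of the same dimension $d$. If $d=1$, then $w^2\in\Q$ and we finish as in Proposition~\ref{comm}. So assume $d\ge2$.

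\medskip\noindent
{\bf Step 2: $d=2$.} Take two or three rationally independent exponents $\lambda_a$ of $\hPhi_2$. Put $s_a=w\lambda_a$, $G_a=R_{1,s_a}$ and $\Gamma=\bigoplus\Z s_a$. By the definition of $R$,
\begin{equation}
\label{cocycle}
G_a(z)\,G_b(z+is_a)=G_b(z)\,G_a(z+is_b).
\end{equation}
The $G_a$ lie in the group algebra of a finitely generated subgroup of $\R$. This is a unique factorization domain, and $s\in\Gamma$ acts on it by $z\mapsto z+is$. Let $g$ be an irreducible factor of $G_a$, and let $\Gamma_g$ be the stabilizer of the ideal $(g)$. If $s\in\Gamma_g$, then $\mu s\in\Z$ for every difference $\mu$ of two exponents of $g$. So $\Gamma_g$ has rank at most $1$.

Identify the orbit of $(g)$ with the group $\Gamma/\Gamma_g$. Let $n_b$ be the number of irreducible factors of $G_b$ in this orbit, counted with multiplicity. Add up, in $\Gamma/\Gamma_g$, all factors from this orbit on each side of~\eqref{cocycle}. We obtain
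$$n_bs_a=n_as_b\quad\text{in }\Gamma/\Gamma_g\quad\text{for all }b.$$
Since $n_a>0$, the group $\Gamma/\Gamma_g$ has rank at most $1$. Therefore $\Gamma$ cannot have rank $3$, and $d=2$. Moreover, $\Gamma_g\ne0$, so all differences of exponents of $g$ are commensurable.

\medskip\noindent
{\bf Step 3: Galois conjugates.} By Step 2, each of $G_1,G_2$ is a product of polynomials in single exponentials $e^{2\pi\mu z}$, $\mu>0$, with constant term $1$. So the exponents of $\log G_1$ and $\log G_2$ lie on finitely many rays $\Q_{>0}\mu$. On the other hand,
$$\log G_a=\sum_{\mu\in S_1}\kappa_\mu\,(1-e^{2\pi i\mu s_a})\,e^{2\pi\mu z}$$
with all $\kappa_\mu\ne0$, and $\mu s_1$, $\mu s_2$ cannot both be integers. Hence $S_1$ lies on finitely many rays.

The number $t=w^2$ preserves the two-dimensional $\Q$-span of $\Lambda_1$. So it is rational, in which case we are done, or quadratic. In the latter case the span is $\Q(t)\mu_0$ for any $\mu_0\in S_1$. Denote by a bar the conjugation in $\Q(t)$. Since $S_1$ consists of positive numbers on finitely many rays, there is $C$ such that $|\bar\nu|\le C\nu$ for all $\nu\in\Lambda_1/\mu_0$. Taking $\nu=t^l$ with $l\to\infty$, we get $|\bar t|\le t$.

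Write $\theta=\pi a/m$ in lowest terms. The conjugates of $t$ are $2+2\cos(2\pi a'/m)$ with $a'$ coprime to $m$. As $t$ is the largest of them, $a=1$. As $t$ is quadratic, $m\in\{5,8,10,12\}$.
\end{proof}

\subsection{Type $I_2(10)$}
This type is absent from Table~\ref{tab}. It can be obtained from $H_3$, whose Coxeter number is $10$.

\begin{lemma}
\label{ten}
Let $w=2\cos\frac\pi{10}$ and $f=f_{\sqrt\varphi}$. The quantum recurrence~\eqref{rec} with
$$f_1(z)=\frac\varphi w\,f\Big(\frac{\varphi z}w\Big)+\frac1w\,f\Big(\frac zw\Big),\qquad f_2=f$$
has period $12$.
\end{lemma}

\begin{proof}
Since $w^2=\varphi^2+1$, the function $f_1$ is an exchange function. Consider the seed of type $H_3$ with $b_{12}=\varphi$ and $b_{32}=1$, and apply $\mu_1\mu_3$ and $\mu_2$ alternately. This unfolds to the bipartite belt of $D_6$. There $h=10$ and $w_0=-1$, so the belt returns to its initial labeled seed after $h+2=12$ steps~\cite{FZY,FZ4}. By the proof of Theorem~\ref{thmB}, our seed returns as well. By Lemma~\ref{asympt}(1), the linear part of this sequence is trivial and $K=1$.

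The operator $K$ is a product of functions of linear forms in $y_1,y_2,y_3$. The operator $c=y_1-\varphi y_3$ commutes with these, and its spectral measure is equivalent to the Lebesgue measure. Decomposing over its spectrum, we get $K(c)=1$ for almost all real $c$. By strong continuity, $K(0)=1$.

For $c=0$ we have $y_1=-\varphi u_1/w$, $y_3=-u_1/w$ and $y_2=u_0$, where $\omega(u_0,u_1)=w$. The relation $y_1=\varphi y_3$ is preserved at each step, and the steps $\mu_1\mu_3$ and $\mu_2$ become~\eqref{rec} with the functions $f_1$ and $f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The ``only if'' parts follow from Propositions~\ref{comm} and~\ref{quant} together with Theorem~\ref{coxeter}. For the ``if'' part of (1), use Theorems~\ref{thmA} and~\ref{thmB} in all types except $I_2(10)$. In type $I_2(10)$, the period $12$ of Lemma~\ref{ten} is the minimal tropical period by Lemma~\ref{trop}. So the seed is synchronous and of finite type by Remark~\ref{reduce}. For the ``if'' part of (2), take the ordinary cluster algebras of finite type~\cite{FZ2}, written in logarithmic coordinates as in Section~\ref{sec seeds}.
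\end{proof}

\begin{remark}
We end with two comments on the scope of the results.
\begin{itemize}
\item[(a)] Theorem~\ref{thmC} excludes the other mutation classes of~\cite{FT} with a positive definite quadratic form, such as the class of the path with weights $1$ and $2\cos\frac{2\pi}5$.
\item[(b)] Some assumption on the exchange functions is needed in Theorem~\ref{thmC}, since $[z]_+$ itself gives a periodic commutative recurrence for every $I_2(m)$. We do not know whether the existence of a non-zero exponential expansion can be replaced by smoothness alone.
\end{itemize}
\end{remark}

\end{document}
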